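\documentclass[aps,pra,twocolumn,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Simulating quantum dissipation with a closed driven oscillator at minimal sampling cost}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a closed harmonic oscillator, driven by pulses of force and of trap frequency, can simulate the non-Markovian damped oscillator with friction included. The simulator works for any coupling strength, temperature and time, and without the secular approximation. It needs no auxiliary system and no knowledge of the initial state. The outcomes of the drives are averaged with explicit real weights, some of which are negative. For initial states with at most $N$ quanta, the error in trace norm can be made smaller than any inverse power of $N$. We prove that the smallest total weight with which harmonic drives achieve this is asymptotically $\kappa\sqrt N$, and we find $\kappa$ in closed form. The number of experimental runs thus grows only linearly with $N$. We describe an implementation with a single trapped ion, for which the required squeezing is independent of $N$ and of the accuracy.
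\end{abstract}

\maketitle

\section{Introduction}

An environment acts on a quantum system through fluctuations and through friction, and a quantum simulator for open systems should reproduce both. Fluctuations can be imitated with classical fields. Piilo and Maniscalco showed that a closed oscillator, averaged over a set of force pulses, follows the non-Markovian heating of a damped oscillator~\cite{PM}. Their derivation holds to second order in the coupling, at high temperature, in the secular approximation and for times short compared with the thermalization time. Friction is neglected. They left open the construction of a simulator for the regimes in which such approximations fail.

Averaging over closed evolutions has since become a general method, in the form of classical noise~\cite{Chenu}, Hamiltonian ensembles~\cite{Chen1} and sampled unitary circuits~\cite{Liu}. Negative weights extend its range~\cite{Chen2,Liu}. Friction, however, meets a basic obstacle. An average of unitary evolutions with positive weights cannot cool~\cite{Jing}, and classical noise misses spontaneous emission~\cite{Gu}. In finite dimensions negative weights do not help, since the channels obtained in this way are precisely those which leave the maximally mixed state unchanged~\cite{Mendl}.

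The known ways around this obstacle give up part of the original idea. One may couple the system to damped auxiliary modes~\cite{Lemmer,Luo,Cirio}, and then the simulator is itself open. For a qubit one may let the fields depend on the initial state~\cite{Halataei}, which must then be known. Exact stochastic descriptions of quantum Brownian motion also exist, based on complex noise~\cite{Stockburger} or on classical Langevin trajectories~\cite{Hogg,Kondaurov}. These are numerical methods, and their individual trajectories are not unitary evolutions of the oscillator.

In this paper we show that, for the oscillator, none of these concessions is needed. We add to the force pulses a step in the trap frequency, and we allow weights of both signs. The average then reproduces the exact dynamics of the Caldeira-Leggett model~\cite{CL,HPZ}, to any accuracy, for all states with at most $N$ quanta. The same drives and weights serve for all of these states and for all bounded observables. We also determine the price. We construct weights whose total modulus grows as $\kappa\sqrt N$, and we prove that no set of harmonic drives does better, even in the constant $\kappa$.

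Our approach borrows two ideas. Sampling with signed weights comes from quantum error mitigation~\cite{Temme}. In bosonic systems it has been used to cancel noise~\cite{Taylor,Teo} and for circuit knitting, where certain exact decompositions are known to have infinite cost~\cite{HuLee}. The shape of our weights comes from the filtered back-projection of homodyne tomography~\cite{Vogel,Leonhardt}. To our knowledge, both the decomposition of damping into unitary evolutions of the oscillator alone and its minimal cost are new.

Section~\ref{Sec:Drive} describes the drives and their averages. In Sec.~\ref{Sec:Sim} we recall the damped oscillator, construct the simulator and show that it is optimal. Section~\ref{Sec:Ion} treats the trapped ion implementation, and Sec.~\ref{Sec:Dis} contains the discussion. The estimates are proved in three Appendices.

\section{Dynamics of the driven oscillator}\label{Sec:Drive}

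\subsection{A single run: pulses of force and frequency}

We set $\hbar=1$ and use dimensionless quadratures $R=(x,p)^T$ with $[x,p]=i$. The closed oscillator has the Hamiltonian
\begin{equation}
H(t)=\frac{\omega_0}{2}\left[p^2+\frac{\omega^2(t)}{\omega_0^2}x^2\right]+F(t)x .
\label{Eq:H}
\end{equation}
Its evolution operator acts as $U^\dagger RU=SR+d$, where $S$ is a real matrix with $\det S=1$ and $d$ is a real vector. We call the pair $(S,d)$ a drive. With $W(\xi)=e^{i\xi\cdot R}$, the characteristic function $\chi(\xi)={\rm Tr}[\rho W(\xi)]$ changes according to
\begin{equation}
\chi(\xi)\to e^{i\xi\cdot d}\chi(S^T\xi).
\label{Eq:Drive}
\end{equation}

Every drive can be produced in three steps. (i) Let the oscillator evolve freely, which rotates phase space. (ii) Switch the frequency to $\omega_1$ for a time $\pi/(2\omega_1)$, switch it back, and wait again. Up to rotations this gives the squeezing matrix ${\rm diag}(\omega_0/\omega_1,\omega_1/\omega_0)$~\cite{Janszky}. (iii) Apply a constant force $F$ for a time $\pi/\omega_0$, which maps $(x,p)$ to $(-x-2F/\omega_0,-p)$, and wait once more. The force and the last waiting time fix $d$. By the singular value decomposition, $\omega_1$ and the first two waiting times can then be chosen to give any $S$.

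\subsection{Weighted averages over the runs}

A simulator is a finite real measure $\mu$ on the set of drives. It defines the map and the total weight
\begin{equation}
{\cal M}(\rho)=\int d\mu\;U\rho\,U^\dagger,\qquad \Lambda=\int|d\mu| .
\end{equation}
In each run one draws a drive with probability $|d\mu|/\Lambda$, measures an observable $O$, and multiplies the outcome by $\Lambda$ and by the sign of the weight. The mean is ${\rm Tr}[O{\cal M}(\rho)]$, and the second moment is at most $\Lambda^2\|O\|^2$. For outcomes $\pm1$ the Cauchy-Schwarz inequality shows that no other choice of sampling probabilities brings the second moment below $\Lambda^2$. The number of runs for a given statistical error is therefore set by $\Lambda^2$.

We compare ${\cal M}$ with a target evolution $\Phi$ through
\begin{equation}
\|{\cal M}-\Phi\|_N=\sup_\rho\big\|[({\cal M}-\Phi)\otimes{\rm id}](\rho)\big\|_1 .
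\end{equation}
Here $\|\cdot\|_1$ is the trace norm. The supremum is over all joint states of the oscillator and an arbitrary spectator system in which the oscillator has at most $N$ quanta. We denote by $\Lambda_{\min}(N,\epsilon)$ the infimum of $\Lambda$ over all simulators with $\|{\cal M}-\Phi\|_N\le\epsilon$.

\section{Driven oscillator as a simulator of dissipation}\label{Sec:Sim}

\subsection{The target: exact damped oscillator}

We take the total Hamiltonian~\cite{CL}
\begin{equation}
\frac{\omega_0}{2}(x^2+p^2)+\sum_i\omega_i\Big(b_i^\dagger+\frac{c_i x}{\omega_i}\Big)\Big(b_i+\frac{c_i x}{\omega_i}\Big),
\end{equation}
with spectral density $J(\omega)=\sum_ic_i^2\delta(\omega-\omega_i)$. The reservoir starts at temperature $T\ge0$, uncorrelated with the oscillator. We assume only that the integrals below converge. Let $G$ be the classical Green function,
\begin{equation}
\ddot G+\omega_0^2G+\int_0^tds\,K(t-s)\dot G(s)=0,
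\end{equation}
with $G(0)=0$, $\dot G(0)=1$ and friction kernel $K(t)=2\omega_0\int_0^\infty d\omega\,J(\omega)\cos(\omega t)/\omega$. The Heisenberg equations are linear, and their well known solution~\cite{HPZ,Ford} gives the reduced dynamics $\Phi$ at time $t$ as
\begin{equation}
\chi(\xi)\to e^{-\xi^TY\xi/2}\chi(X^T\xi),
\label{Eq:Target}
\end{equation}
where
\begin{align}
X&=\begin{pmatrix}\dot G&\omega_0G\\ \ddot G/\omega_0&\dot G\end{pmatrix},\nonumber\\
Y&=\int_0^\infty d\omega\,J(\omega)\coth\Big(\frac{\omega}{2k_{\rm B}T}\Big){\rm Re}\,(v_\omega v_\omega^\dagger),
\label{Eq:XY}
\end{align}
and $v_\omega=\int_0^tds\,e^{i\omega s}(\omega_0G(s),\dot G(s))^T$. The matrix $Y$ is a spectral average of responses to single-frequency forces, as in Ref.~\cite{PM}. The friction is contained in $X$.

The central parameter is $\eta=\det X$, the factor by which phase space areas change. Complete positivity requires $Y\ge0$ and $\det Y\ge(1-\eta)^2/4$~\cite{Holevo}. We use nothing else about $X$ and $Y$. Our results therefore hold for every single-mode Gaussian channel, including those with $\eta>1$ or $\eta<0$.

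For $\eta=1$ the simulation is immediate. One takes $S=X$ and draws $d$ from the Gaussian distribution with covariance $Y$, so that $\Lambda=1$. The regime of Ref.~\cite{PM}, where friction is neglected, is of this kind.

For $\eta\ne1$ the force pulses of Ref.~\cite{PM} are not enough, whatever the weights. All runs of a given duration then have the same rotation matrix $S_0\neq X$. A displacement $z$ of the initial state displaces the averaged state by $S_0z$, whereas it displaces the damped state by $Xz$. The errors for the ground state and for a distant coherent state consequently cannot both be small.

\subsection{The cost of friction}

Let $\eta\ne0,1$, so that $Y>0$. We define
\begin{equation}
\beta=\frac1\eta-1,\quad Z=X^{-1}Y(X^T)^{-1},\quad\sigma_\theta^2=e_\theta^TZe_\theta,
\end{equation}
with $e_\theta=(\cos\theta,\sin\theta)^T$. Thus $\sigma_\theta$ is the noise in the direction $\theta$, referred to the input.

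Our main result is the following. \emph{Let $\epsilon_N\to0$, with $\epsilon_N\ge N^{-a}$ for some fixed $a>0$ and all large $N$. Then}
\begin{equation}
\lim_{N\to\infty}\frac{\Lambda_{\min}(N,\epsilon_N)}{\sqrt N}=\kappa\equiv\frac{8D_*}{\pi^2}\,|\beta|\int_0^\pi\frac{d\theta}{\sigma_\theta}.
\label{Eq:Main}
\end{equation}
Here $D_*=0.5410\ldots$ is the maximum of the Dawson function $D(s)=e^{-s^2}\int_0^se^{y^2}dy$.

The constant originates from the tomographic kernel
\begin{equation}
h(s)=\int\frac{dk}{2\pi}|k|e^{-k^2/2-iks}=\frac{\sqrt2}{\pi}\frac{d}{ds}D\Big(\frac{s}{\sqrt2}\Big).
\label{Eq:h}
\end{equation}
The function $D$ is odd, vanishes at infinity and has a single maximum. Hence $\|h\|_{L^1}=4\sqrt2D_*/\pi$, and
\begin{equation}
\kappa=\frac{\sqrt2\,|\beta|}{\pi}\,\|h\|_{L^1}\int_0^\pi\frac{d\theta}{\sigma_\theta}.
\label{Eq:Kappa}
\end{equation}
We prove the upper bound in Eq.~(\ref{Eq:Main}) in the next subsection and the lower bound in Sec.~\ref{Sec:Lower}.

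\subsection{Construction of the simulator}

It is convenient to use the variable $\zeta=X^T\xi$ and to label the drives by $(A,u)$, with
\begin{equation}
S=XA^T,\qquad d=Xu,\qquad\det A=1+\beta .
\label{Eq:Au}
\end{equation}
Every drive has this form. It gives the output $e^{i\zeta\cdot u}\chi(A\zeta)$, while the target is
\begin{equation}
g(\zeta)\chi(\zeta),\qquad g(\zeta)=e^{-\zeta^TZ\zeta/2}.
\end{equation}
The matrix $A$ cannot be the identity, but it can leave one line fixed. A single drive can therefore imitate the friction for one quadrature.

\subsubsection{One set of drives}

Choose orthonormal vectors $e,e'$, write $\zeta=ke+le'$, and define
\begin{equation}
A_\tau\zeta=\zeta+\beta(l-\tau k)e' .
\label{Eq:Atau}
\end{equation}
This matrix has determinant $1+\beta$ for every real $\tau$, and it fixes the line $l=\tau k$. Let $f(\zeta)$ be a real even Schwartz function which vanishes near the line $k=0$. Let $\nu(q)$ be real, even, smooth and compactly supported. We give the drive $(A_\tau,u)$ the real weight $w_\tau(u)\,d\tau\,d^2u$ defined by
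\begin{equation}
\int d^2u\,w_\tau(u)e^{i\zeta\cdot u}=f(\zeta)\,|\beta k|\,\nu\big(\beta(l-\tau k)\big).
\label{Eq:Weight}
\end{equation}
The factor $|\beta k|$ is the Jacobian of the substitution $q=\beta(l-\tau k)$. Averaging over the set therefore gives exactly
\begin{multline}
\int d\tau\,d^2u\,w_\tau(u)e^{i\zeta\cdot u}\chi(A_\tau\zeta)\\
=f(\zeta)\int dq\,\nu(q)\chi(\zeta+qe').
\label{Eq:Key}
\end{multline}

The last integral has a simple meaning. Because
\begin{equation}
W(\zeta+qe')=W(qe'/2)W(\zeta)W(qe'/2),
\label{Eq:Weyl}
\end{equation}
it is the characteristic function of the operator with matrix elements
\begin{equation}
\Pi\Big(\frac{y+y'}{2}\Big)\langle y|\rho|y'\rangle,\qquad\Pi(y)=\int dq\,\nu(q)e^{iqy},
\label{Eq:Window}
\end{equation}
in the eigenbasis of the quadrature $e'\cdot R$. If the window $\Pi$ equals one wherever the state is present, it has no effect. The set of drives then produces $f(\zeta)\chi(\zeta)$, in which the unwanted matrices $A_\tau$ no longer appear. It remains to write $g$ as a sum of suitable functions $f$.

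\subsubsection{The complete density matrix}

Fix $0<\delta\le1/4$. Let $\varphi(r)$ be smooth and even, with $0\le\varphi\le1$, equal to one for $|r|\le1$ and to zero for $|r|\ge2$. Put $s_m=2^{-m}\delta$, and let $M$ be the first index with $s_M\le N^{-2a-7}$, so that $M=O(\log N)$. We divide the $\zeta$ plane radially with
\begin{align}
\varphi_0(r)&=1-\varphi(r/s_0),\nonumber\\
\varphi_m(r)&=\varphi(r/s_{m-1})-\varphi(r/s_m),\quad1\le m\le M .
\end{align}
For the polar angle we take finitely many smooth $\pi$-periodic functions $\alpha_j(\theta)\ge0$ with $\sum_j\alpha_j=1$. Each is supported within a distance $\delta$ of some angle $\theta_j$, modulo $\pi$. Then $g=f_*+\sum_{j,m}f_{jm}$, where
\begin{equation}
f_{jm}=g\,\alpha_j(\theta)\,\varphi_m(|\zeta|),\qquad f_*=g\,\varphi(|\zeta|/s_M).
\end{equation}

For the piece $f_{jm}$ we use the weights (\ref{Eq:Weight}) with $e=e_{\theta_j}$ and
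\begin{align}
\nu_m(q)&=\varphi\Big(\frac{q}{|\beta|s_m}\Big)\frac{\sin L_mq}{\pi q},\nonumber\\
L_m&=y_N+\frac{N^{1/4}}{s_m},\qquad y_N=(1+\delta)\sqrt{2N}.
\label{Eq:Nu}
\end{align}
The corresponding window $\Pi_m$ is a smoothed indicator function of $[-L_m,L_m]$. This interval contains the classically allowed region of all Fock states with $n\le N$. On the support of $f_{jm}$ we have $|l|\le|k|\tan\delta$ and $|k|\ge s_m\cos\delta$, and $\nu_m$ imposes $|l-\tau k|\le2s_m$. Only slopes $|\tau|\le3$ therefore occur.

For the central piece we use the single matrix $A_*={\rm diag}(1,1+\beta)$, with weights $w_*(u)$ whose Fourier transform is $f_*$. This completes the definition of the simulator. It preserves the trace exactly, since $f_*(0)=1$ and all other pieces vanish at $\zeta=0$.

We show in Appendices~\ref{App:Error} and \ref{App:Cost} that
\begin{align}
\|{\cal M}-\Phi\|_N&\le CN^{-a-1/2},\label{Eq:Error}\\
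\Lambda&\le(\kappa+C'\delta)\sqrt N+CN^{1/4}\log N .\label{Eq:Cost}
\end{align}
Throughout the paper, $C$ denotes constants that may depend on $X$, $Y$, $a$ and $\delta$, but not on $N$. The constant $C'$ is also independent of $\delta$. Letting first $N\to\infty$ and then $\delta\to0$ gives the upper bound in Eq.~(\ref{Eq:Main}).

The cutoff on the number of quanta can be relaxed. Suppose that the initial state has probability $p_N$ of containing more than $N$ quanta. It differs from its normalized truncation by at most $2\sqrt{p_N}$ in trace norm, so that its error is at most
\begin{equation}
\|{\cal M}-\Phi\|_N+2(1+\Lambda)\sqrt{p_N}.
\label{Eq:Tail}
\end{equation}
A finite mean energy implies $Np_N\to0$. The simulated state therefore converges in trace norm to the damped state for every initial state of finite energy.

The case $\eta=0$ follows by continuity. Adding small multiples of the unit matrix to $X$ and $Y$ gives channels with $\eta\ne0$. By Eq.~(\ref{Eq:Carlson}) below and dominated convergence, these tend to $\Phi$ in $\|\cdot\|_N$. Any accuracy can thus be reached also at such times, but we do not determine the cost there.

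\subsection{No set of drives is cheaper}\label{Sec:Lower}

We now consider an arbitrary simulator, with unrestricted squeezing and displacements. We design a test in which the damped oscillator scores a value of order one, while every single drive scores only $O(N^{-1/2})$.

Fix again a small $\delta>0$. In Appendix~\ref{App:Lower} we construct a real even function $\gamma(s)=\int dk\,\psi(k)e^{iks}$ with
\begin{equation}
|\gamma|\le1,\qquad\int ds\,h(s)\gamma(s)\ge\|h\|_{L^1}-\delta,
\label{Eq:Gamma}
\end{equation}
where $\psi$ is smooth and has compact support excluding the origin. Define $Q(ke_\theta)=\sigma_\theta\psi(\sigma_\theta k)$. This is a smooth, real and even function on the plane, and
\begin{equation}
\Big|\int dk\,Q(ke_\theta)e^{iks}\Big|=|\gamma(s/\sigma_\theta)|\le1 .
\label{Eq:Slice}
\end{equation}

In the test we prepare the coherent state with $\chi(\zeta)=e^{i\zeta\cdot z-|\zeta|^2/4}$ and measure
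\begin{equation}
O_z=\int d^2\zeta\,Q(\zeta)e^{|\zeta|^2/4-i\zeta\cdot z}\,W\big((X^T)^{-1}\zeta\big).
\end{equation}
This operator is Hermitian, and its norm is at most $C_Q=\int d^2\zeta\,|Q|e^{|\zeta|^2/4}$. For every $z$ the damped oscillator gives the mean value
\begin{equation}
V_\Phi=\int d^2\zeta\,Qg=\int_0^\pi\frac{d\theta}{\sigma_\theta}\int ds\,h(s)\gamma(s).
\label{Eq:VPhi}
\end{equation}

The point $z$ is drawn at random. Project the uniform distribution on the unit sphere onto the equatorial plane. By Archimedes' theorem, its marginal in any direction is uniform on $[-1,1]$. Convolving with a smooth radial probability density supported in a disc of radius $\delta$ gives a smooth radial density $P$, supported in $|z|\le1+\delta$, whose integral along any line is at most $1/2$. We draw $z/\varrho$ from $P$, with
\begin{equation}
\varrho=\frac{1-\delta}{1+\delta}\sqrt{2N}.
\end{equation}
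The coherent states then have at most $(1-\delta)^2N$ quanta on average, and $p_N$ is exponentially small in $N$.

Write $B=A-1$ and $\hat P(v)=\int d^2z\,P(z)e^{iv\cdot z}$. Averaged over $z$, the drive $(A,u)$ gives
\begin{equation}
V(A,u)=\int d^2\zeta\,Q_A(\zeta)e^{i\zeta\cdot u}\hat P(\varrho B\zeta),
\label{Eq:V}
\end{equation}
where $Q_A(\zeta)=Q(\zeta)e^{(|\zeta|^2-|A\zeta|^2)/4}$. We prove in Appendix~\ref{App:Lower} that, uniformly over all drives,
\begin{equation}
|V(A,u)|\le\frac{\pi}{|\beta|\varrho}+C\varrho^{-3/2}.
\label{Eq:VBound}
\end{equation}
Together with Eq.~(\ref{Eq:Tail}), this shows that a simulator with error $\epsilon$ must satisfy
\begin{equation}
V_\Phi\le\Lambda\Big[\frac{\pi}{|\beta|\varrho}+C\varrho^{-3/2}\Big]+C_Q\epsilon+o(1),
\label{Eq:Lower}
\end{equation}
where the exponentially small term $2C_Q\Lambda\sqrt{p_N}$ has been absorbed in the bracket. We put $\epsilon=\epsilon_N$, let $N\to\infty$ and then let $\delta\to0$. Equations (\ref{Eq:Gamma}), (\ref{Eq:VPhi}) and (\ref{Eq:Kappa}) give $\liminf\Lambda_{\min}/\sqrt N\ge\kappa$. This completes the proof of Eq.~(\ref{Eq:Main}).

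Equation (\ref{Eq:Lower}) also shows that the growth as $\sqrt N$ persists for any fixed, sufficiently small $\epsilon$. In particular, no simulator of finite total weight is exact for all states.

\section{Implementation with a trapped ion}\label{Sec:Ion}

For a trapped ion the force in Eq.~(\ref{Eq:H}) comes from a uniform electric field, and the frequency is set by the electrode voltages. Displacements and measurements of the vibrational populations are standard~\cite{Leibfried}. Squeezing by modulation of the trapping potential has also been demonstrated~\cite{Burd}, and it may replace step (ii).

The procedure is the following. For the chosen $J(\omega)$, $T$ and $t$, one calculates $X$ and $Y$ from Eq.~(\ref{Eq:XY}) and the weights from Eq.~(\ref{Eq:Weight}). Each run consists of preparing the ion, applying one randomly drawn drive, and measuring. Taking $\omega_1\ge\omega_0$, the drive lasts less than four trap periods, however long the simulated time is. Since $|\tau|\le3$, Eqs.~(\ref{Eq:Au}) and (\ref{Eq:Atau}) bound the squeezing factor by
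\begin{equation}
\omega_1/\omega_0=\|S\|\le\|X\|\,(1+4|\beta|),
\end{equation}
which depends neither on $N$ nor on the accuracy.

As an example, consider Markovian damping at the rate $\Gamma$ towards a thermal state with $\bar n$ quanta. Then $\beta=e^{\Gamma t}-1$ and $\sigma_\theta^2=\beta(\bar n+1/2)$, so that
\begin{equation}
\kappa=\frac{8D_*}{\pi}\sqrt{\frac{e^{\Gamma t}-1}{\bar n+1/2}},\qquad\frac{8D_*}{\pi}\simeq1.378 .
\label{Eq:Markov}
\end{equation}
The coefficient is small for hot reservoirs and short times, which is the regime of Ref.~\cite{PM}. It remains moderate far outside this regime. For the loss of half the energy to a reservoir at zero temperature, $\Lambda^2$ grows as about $3.8N$.

Two practical points deserve mention. First, Eq.~(\ref{Eq:Error}) controls bounded observables. The heating function $\langle n\rangle$ should therefore be evaluated from the populations up to a chosen $n_{\max}$, and the bias of this sum is at most $n_{\max}\epsilon$. Second, the pieces with large $m$ involve displacements of order $1/s_m$, which eventually leave the harmonic region of a real trap. These pieces are needed for convergence in trace norm, but they matter little for individual matrix elements. If only $m=0$ is kept, the omitted part of the output has the characteristic function $g\,\varphi(|\zeta|/\delta)\chi$. By Plancherel's formula, its Hilbert-Schmidt norm is at most $\delta\sqrt{2/|\eta|}$, and the same bound holds for each of its matrix elements.

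\section{Discussion and conclusions}\label{Sec:Dis}

Our result does not contradict the obstacles recalled in the Introduction. The negative weights make cooling possible, and the oscillator has no maximally mixed state which the average would have to preserve. The obstacle met in finite dimensions reappears as the divergence of $\Lambda_{\min}$ with $N$.

The form of Eq.~(\ref{Eq:Main}) has a simple interpretation. A drive preserves area, and so it can agree with the damped motion only along a line in phase space. The noise hides the disagreement within a strip of width about $\sigma_\theta/|\beta|$ around this line. The initial states fill a disc of radius $\sqrt{2N}$, and about $|\beta|\sqrt N/\sigma_\theta$ strips are needed to cover it. Our use of Archimedes' theorem is taken from the classical solution of this covering problem for the disc, the simplest case of Tarski's plank problem~\cite{Bang}. The integral of $|h|$ is a total variation norm in the Radon domain, of the kind that also measures the cost of building a function from ridge functions~\cite{Ongie}.

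The result has definite limits. The weights are calculated from the classical Green function, so we claim no computational speedup for this solvable model. What the simulator provides is the action of the damping on an unknown, possibly entangled, state. It reproduces the state at a chosen time, and we have not treated measurements at intermediate times. Equation (\ref{Eq:Main}) is asymptotic in $N$ at fixed $X$ and $Y$, and the optimality refers to harmonic drives with weights independent of the state and of the observable. Anharmonic drives may be cheaper. The extension to anharmonic systems in non-Markovian reservoirs remains open.

In conclusion, a single closed oscillator can simulate the damped oscillator, friction included, at arbitrary coupling, temperature and time. This removes the approximations of Ref.~\cite{PM} without adding any auxiliary system. The sampling cost grows linearly with the number of quanta, and Eq.~(\ref{Eq:Main}) gives its smallest possible coefficient.

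\appendix

\section{}\label{App:Error}

Here we prove the error bound (\ref{Eq:Error}). We write $O(N^{-\infty})$ for quantities that decay faster than any power of $N$, and $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

For an operator $E$, put $x_n=\|E^\dagger|n\rangle\|$. Then $\|E\|_1\le\sum_nx_n$. Carlson's inequality~\cite{Carlson}, $(\sum x_n)^4\le\pi^2\sum x_n^2\sum(n+1)^2x_n^2$, gives $\|E\|_1^2\le\pi\|E\|_2\|(\hat n+1)E\|_2$. Moreover, $\|E\|_2^2=\int d^2\xi\,|\chi_E|^2/2\pi$. Multiplying $E$ by a quadrature acts on $\chi_E$ as a derivative plus a linear function of $\xi$. Therefore
\begin{equation}
\|E\|_1^2\le C\|\chi_E\|_{L^2}\sum_{|\alpha|\le2}\big\|(1+|\zeta|^2)\partial^\alpha\chi_E\big\|_{L^2},
\label{Eq:Carlson}
\end{equation}
where $\alpha$ is a multi-index. Using $\zeta$ or $\xi$ as the variable affects only the constant.

Take $E=({\cal M}-\Phi)(|n\rangle\langle n'|)$ with $n,n'\le N$, and let $\chi$ be the characteristic function of $|n\rangle\langle n'|$. By Eq.~(\ref{Eq:Key}),
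\begin{equation}
\chi_E=\sum_{j,m}f_{jm}(\chi_{jm}-\chi)+f_*\,[\chi(A_*\zeta)-\chi(\zeta)],
\label{Eq:ChiE}
\end{equation}
where $\chi_{jm}(\zeta)=\int dq\,\nu_m(q)\chi(\zeta+qe_j')$.

We first show that the windows have a negligible effect. Let $\check\varphi(y)=\int dq\,\varphi(q)e^{iqy}/2\pi$, which is a Schwartz function with unit integral. From Eq.~(\ref{Eq:Nu}),
\begin{equation}
\Pi_m(y)=\int dy'\,\check\varphi(y')\,{\bf 1}_{[-L_m,L_m]}\Big(y-\frac{y'}{|\beta|s_m}\Big).
\label{Eq:Pi}
\end{equation}
Hence $|\Pi_m|\le C$ everywhere. For $|y|\le y_N$ we have
\begin{equation}
|\Pi_m(y)-1|\le\int_{|y'|>|\beta|N^{1/4}}dy'\,|\check\varphi(y')|=O(N^{-\infty}).
\end{equation}
A quadrature $\hat y$ adds at most one quantum, and its norm on states with at most $n$ quanta is at most $\sqrt{2(n+1)}$. Thus $\langle n|\hat y^{2i}|n\rangle\le[2(N+i)]^i$. Markov's inequality with $i=\lfloor\delta N\rfloor$ bounds the probability of $|y|>y_N$ by $(1+\delta)^{-i}$. Equation (\ref{Eq:Window}) now gives
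\begin{align}
&\|\chi_{jm}-\chi\|_{L^2}^2\nonumber\\
&\quad=2\pi\int dy\,dy'\,\Big|\Pi_m\Big(\frac{y+y'}2\Big)-1\Big|^2|\langle y|n\rangle\langle n'|y'\rangle|^2\nonumber\\
&\quad=O(N^{-\infty}),
\end{align}
uniformly in $j$ and $m$.

By Eq.~(\ref{Eq:Weyl}), the derivative of $W(\zeta)$ along $e'$ is $(i/2)\{e'\cdot R,W(\zeta)\}$. It follows that $|\partial^\alpha\chi|\le CN^{|\alpha|/2}$ for $|\alpha|\le2$. The last term of Eq.~(\ref{Eq:ChiE}) is therefore bounded by $C\sqrt N|\zeta|$, and it is supported in $|\zeta|\le2s_M$. The sum has $O(\log N)$ terms, $|f_{jm}|\le1$, and $s_M$ is of the order of a fixed power of $N$. Consequently
\begin{equation}
\|\chi_E\|_{L^2}\le CN^{1/2}s_M^2 .
\end{equation}

For the second factor in Eq.~(\ref{Eq:Carlson}) a crude bound suffices. We have $\|\nu_m\|_{L^1}\le4|\beta|s_mL_m/\pi\le C\sqrt N$, so that $|\partial^\alpha\chi_{jm}|\le CN^{3/2}$. By scaling, $\|(1+|\zeta|^2)\partial^\alpha f_{jm}\|_{L^2}\le C/s_m$ for $|\alpha|\le2$, and the same holds for $f_*$ with $m=M$. Since $\sum_m1/s_m\le2/s_M$, the second factor is at most $CN^{3/2}/s_M$. Hence $\|E\|_1\le CNs_M^{1/2}$.

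Finally, an allowed joint state has the form $\sum_{n,n'\le N}|n\rangle\langle n'|\otimes\rho_{nn'}$ with $\|\rho_{nn'}\|_1\le1$. Summing the $(N+1)^2$ terms gives
\begin{equation}
\|{\cal M}-\Phi\|_N\le CN^3s_M^{1/2}\le CN^{-a-1/2}.
\end{equation}

\section{}\label{App:Cost}

Here we prove the bound (\ref{Eq:Cost}) on the total weight. For a function $f(\zeta)=\int du\,w(u)e^{i\zeta\cdot u}$ of one or two variables, we write $\|f\|_{\rm w}=\int du\,|w|$. This norm is submultiplicative and invariant under invertible linear changes of $\zeta$. It factorizes for products of functions of separate variables, and it is bounded on bounded sets of Schwartz functions. Multiplication by a sine of a linear function of $\zeta$ does not increase it. Both $g$ and its restrictions to lines through the origin have norm one. In particular, the central piece contributes $\|f_*\|_{\rm w}\le C$.

Consider the piece $f=f_{jm}$ in the coordinates $(k,l)$. After the shear $l\to l+\tau k$, the right-hand side of Eq.~(\ref{Eq:Weight}) becomes $|k|f(k,l+\tau k)|\beta|\nu_m(\beta l)$. We split this as
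\begin{equation}
|k|f(k,\tau k)\,|\beta|\nu_m(\beta l)+\frac{\sin(L_m|\beta|l)}{\pi}\,\Xi_\tau(k,l),
\label{Eq:Split}
\end{equation}
where
\begin{equation}
\Xi_\tau=\varphi(l/s_m)\,|k|\int_0^1dx\,(\partial_lf)(k,xl+\tau k).
\end{equation}
The rescaled functions $f_{jm}(s_m\zeta)$ form a bounded set of Schwartz functions, and they vanish for $|k|<\cos\delta$. The functions $\Xi_\tau(s_mk,s_ml)$ with $|\tau|\le3$ therefore form a bounded set as well, because the factors of $s_m$ from $|k|$ and from $\partial_l$ cancel. The second term of Eq.~(\ref{Eq:Split}) thus has norm at most $C$, independently of $L_m$ and $m$.

The first term is a product, with norm
\begin{equation}
\frac{|\beta|}{2\pi}\,\|\Pi_m\|_{L^1}\,\big\||k|f(k,\tau k)\big\|_{\rm w}.
\end{equation}
Shifting an interval by $y$ changes its indicator function by at most $2|y|$ in $L^1$. Equation (\ref{Eq:Pi}) therefore gives
\begin{equation}
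\|\Pi_m\|_{L^1}\le2L_m+\frac{C}{s_m}\le2y_N+\frac{CN^{1/4}}{s_m}.
\end{equation}
We substitute $\tau=\tan(\theta-\theta_j)$ and $k=r\cos(\theta-\theta_j)$, and use $\sum_j\alpha_j=1$, to find
\begin{equation}
\sum_j\int d\tau\,\big\||k|f_{jm}(k,\tau k)\big\|_{\rm w}\le\frac1{\cos\delta}\int_0^\pi d\theta\,I_m(\theta),
\end{equation}
where $I_m(\theta)=\||r|\varphi_m(r)g(re_\theta)\|_{\rm w}$.

The Fourier transform of $|r|\varphi(r)$ decays as an inverse square, so that $C_0=\||r|\varphi(r)\|_{\rm w}$ is finite. By scaling, $\||r|\varphi(r/s)\|_{\rm w}=C_0s$, and Eq.~(\ref{Eq:h}) gives $\||r|g(re_\theta)\|_{\rm w}=\|h\|_{L^1}/\sigma_\theta$. Hence
\begin{equation}
I_0\le\frac{\|h\|_{L^1}}{\sigma_\theta}+C_0\delta,\qquad I_m\le3C_0s_m\quad(m\ge1).
\end{equation}
Summing over $m$, with $\sum_{m\ge1}s_m\le\delta$ and $M=O(\log N)$, we obtain
\begin{align}
\Lambda\le{}&\frac{|\beta|y_N}{\pi\cos\delta}\Big[\|h\|_{L^1}\int_0^\pi\frac{d\theta}{\sigma_\theta}+4\pi C_0\delta\Big]\nonumber\\
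&+CN^{1/4}\log N .
\end{align}
In view of Eq.~(\ref{Eq:Kappa}), this is Eq.~(\ref{Eq:Cost}).

\section{}\label{App:Lower}

Here we construct the function $\gamma$ and prove Eq.~(\ref{Eq:VBound}).

Set the function ${\rm sign}\,h$ to zero outside a large symmetric interval. Convolve it with a narrow, even, nonnegative Schwartz function of unit integral whose Fourier transform has compact support. The result satisfies Eq.~(\ref{Eq:Gamma}) with $\delta/2$ in place of $\delta$, and its Fourier transform is smooth and compactly supported. Multiplying this transform by $1-\varphi(k/k_0)$ removes a neighborhood of the origin and changes the function uniformly by $O(k_0)$. Dividing by $1+O(k_0)$ restores the bound $|\gamma|\le1$. For small $k_0$ all the requirements are met.

Now let $\lambda_1\ge\lambda_2\ge0$ be the singular values of $B$. Since $\beta=\det(1+B)-1={\rm Tr}\,B+\det B$, we have
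\begin{equation}
|\beta|\le\lambda_1+\lambda_2+\lambda_1\lambda_2 .
\label{Eq:Sing}
\end{equation}
The function $\hat P$ is a radial Schwartz function, and $Q$ is supported in an annulus $k_1\le|\zeta|\le k_2$ with $k_1>0$.

Suppose first that $\lambda_2\ge\varrho^{-1/2}$. Then $\varrho|B\zeta|\ge k_1\varrho^{1/2}$ on the support of $Q$. Since $|Q_A|\le|Q|e^{|\zeta|^2/4}$, Eq.~(\ref{Eq:V}) gives $|V|\le C\varrho^{-2}$.

Suppose next that $\lambda_2<\varrho^{-1/2}$. Then Eq.~(\ref{Eq:Sing}) gives $\lambda_1\ge|\beta|-C\varrho^{-1/2}$, which exceeds $|\beta|/2$ for large $\varrho$. Let $e_1,e_2$ be the right singular vectors of $B$, and write $\zeta=le_1+ke_2$ and $u_i=u\cdot e_i$. Then $|B\zeta|^2=\lambda_1^2l^2+\lambda_2^2k^2$, and in particular $|l|\le C|B\zeta|$.

The function $Q$ is Lipschitz. The function $v\mapsto e^{(|\zeta|^2-|\zeta+v|^2)/4}$ is also Lipschitz, uniformly for $|\zeta|\le k_2$. Therefore
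\begin{equation}
|Q_A(\zeta)-Q(ke_2)|\le C|B\zeta|,
\end{equation}
and the left-hand side vanishes for $|k|>k_2$. The decay of $\hat P$ gives
\begin{equation}
|B\zeta|\,|\hat P(\varrho B\zeta)|\le\frac{C}{\varrho\,(1+\varrho\lambda_1|l|)^2}.
\end{equation}
Replacing $Q_A(\zeta)$ by $Q(ke_2)$ in Eq.~(\ref{Eq:V}) thus changes $V$ by at most $C\varrho^{-2}$.

After this replacement, the integral over $l$ inverts the Fourier transform of $P$ in its first variable. We are left with
\begin{multline}
\frac{2\pi}{\varrho\lambda_1}\int dz_2\,P\Big(-\frac{u_1}{\varrho\lambda_1},z_2\Big)\\
\times\int dk\,Q(ke_2)e^{ik(u_2+\varrho\lambda_2z_2)} .
\end{multline}
The integral over $k$ has modulus at most one by Eq.~(\ref{Eq:Slice}), and the line integral of $P$ is at most $1/2$. Hence $|V|\le\pi/(\varrho\lambda_1)+C\varrho^{-2}$. None of the constants depends on $A$ or $u$, and the lower bound on $\lambda_1$ gives Eq.~(\ref{Eq:VBound}).

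\begin{thebibliography}{99}

\bibitem{PM}
J. Piilo and S. Maniscalco, Phys. Rev. A {\bf 74}, 032303 (2006); arXiv:quant-ph/0601081.

\bibitem{Chenu}
A. Chenu, M. Beau, J. Cao, and A. del Campo, Phys. Rev. Lett. {\bf 118}, 140403 (2017).

\bibitem{Chen1}
H.-B. Chen, C. Gneiting, P.-Y. Lo, Y.-N. Chen, and F. Nori, Phys. Rev. Lett. {\bf 120}, 030403 (2018).

\bibitem{Liu}
H.-Y. Liu {\it et al.}, Quantum {\bf 9}, 1765 (2025).

\bibitem{Chen2}
H.-B. Chen {\it et al.}, Nat. Commun. {\bf 10}, 3794 (2019).

\bibitem{Jing}
J. Jing, R. W. Chhajlany, and L.-A. Wu, arXiv:1609.02224.

\bibitem{Gu}
B. Gu and I. Franco, J. Chem. Phys. {\bf 151}, 014109 (2019).

\bibitem{Mendl}
C. B. Mendl and M. M. Wolf, Commun. Math. Phys. {\bf 289}, 1057 (2009).

\bibitem{Lemmer}
A. Lemmer, C. Cormick, D. Tamascelli, T. Schaetz, S. F. Huelga, and M. B. Plenio, New J. Phys. {\bf 20}, 073002 (2018).

\bibitem{Luo}
S. Luo, N. Lambert, P. Liang, and M. Cirio, arXiv:2301.07554.

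\bibitem{Cirio}
M. Cirio, S. Luo, P. Liang, F. Nori, and N. Lambert, arXiv:2311.15240.

\bibitem{Halataei}
S. M. H. Halataei, arXiv:1706.05720.

\bibitem{Stockburger}
J. T. Stockburger and H. Grabert, Phys. Rev. Lett. {\bf 88}, 170407 (2002).

\bibitem{Hogg}
C. R. Hogg, J. Glatthard, F. Cerisola, and J. Anders, arXiv:2406.05030.

\bibitem{Kondaurov}
D. Kondaurov and E. Polyakov, arXiv:2512.08641.

\bibitem{CL}
A. O. Caldeira and A. J. Leggett, Physica A {\bf 121}, 587 (1983).

\bibitem{HPZ}
B. L. Hu, J. P. Paz, and Y. Zhang, Phys. Rev. D {\bf 45}, 2843 (1992).

\bibitem{Temme}
K. Temme, S. Bravyi, and J. M. Gambetta, Phys. Rev. Lett. {\bf 119}, 180509 (2017).

\bibitem{Taylor}
A. Taylor, G. Bressanini, H. Kwon, and M. S. Kim, arXiv:2403.05252.

\bibitem{Teo}
Y. S. Teo, S. U. Shringarpure, S. Cho, and H. Jeong, arXiv:2411.11313.

\bibitem{HuLee}
S.-H. Hu and R.-K. Lee, arXiv:2509.07947.

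\bibitem{Vogel}
K. Vogel and H. Risken, Phys. Rev. A {\bf 40}, 2847 (1989).

\bibitem{Leonhardt}
U. Leonhardt, {\it Measuring the Quantum State of Light} (Cambridge University Press, Cambridge, 1997).

\bibitem{Janszky}
J. Janszky and P. Adam, Phys. Rev. A {\bf 46}, 6091 (1992).

\bibitem{Ford}
G. W. Ford and R. F. O'Connell, Phys. Rev. D {\bf 64}, 105020 (2001).

\bibitem{Holevo}
A. S. Holevo and R. F. Werner, Phys. Rev. A {\bf 63}, 032312 (2001).

\bibitem{Leibfried}
D. Leibfried, R. Blatt, C. Monroe, and D. Wineland, Rev. Mod. Phys. {\bf 75}, 281 (2003).

\bibitem{Burd}
S. C. Burd {\it et al.}, Science {\bf 364}, 1163 (2019).

\bibitem{Bang}
T. Bang, Proc. Amer. Math. Soc. {\bf 2}, 990 (1951).

\bibitem{Ongie}
G. Ongie, R. Willett, D. Soudry, and N. Srebro, arXiv:1910.01635.

\bibitem{Carlson}
F. Carlson, Ark. Mat. Astron. Fys. {\bf 25B}, No. 1 (1934).

\end{thebibliography}

\end{document}
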